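\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bsg}{b\to s\gamma}
\newcommand{\bsgl}{b\to s g}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\M}{{\cal M}}
\newcommand{\xb}{\bar x}

\begin{document}

\begin{center}
{\Large Two-Sided Limit on $Br(\bsgl)$\\[2mm]
in General Two Higgs Doublet Models}\\[5mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\large\bf Abstract}
\end{center}
\begin{quote}
We prove a sharp inequality that bounds the top--charged Higgs loop in
$\bsgl$ by the same loop in $\bsg$ and $b\to sZ$, for any charged Higgs mass
and any complex Yukawa couplings. With present data it confines $Br(\bsgl)$
to between $0.6$ and $1.4$ times the standard model value, about
$(0.3-0.7)\%$, in two Higgs doublet models with flavor-aligned couplings,
which include Models I and II. Weaker limits are derived for flavor-changing
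couplings and for any number of doublets.
\end{quote}
\bigskip

The decay $\bsg$ is one of the most precise probes of a charged Higgs boson.
For $E_\gamma>1.6$ GeV, the measured inclusive branching ratio is
$(3.49\pm0.19)\times10^{-4}$ \cite{PDG}. The standard model (SM) prediction
has recently been improved to $(3.54\pm0.14)\times10^{-4}$ \cite{Misiak}.
With the errors added in quadrature, the ratio
$R_\gamma=Br(\bsg)/Br(\bsg)_{\rm SM}$ lies at $95\%$ confidence level in the
range
\begin{equation}
0.855<R_\gamma<1.117 .
\label{data}
\end{equation}

No comparable measurement exists for $\bsgl$. Greub and Liniger \cite{GL}
calculated its rate at next-to-leading logarithmic (NLL) order, including
gluon bremsstrahlung, and obtained
\begin{equation}
Br(\bsgl)_{\rm SM}=(5.0\pm1.0)\times10^{-3}.
\label{SM}
\end{equation}
We adopt their definition of the rate and write
$R_g=Br(\bsgl)/Br(\bsgl)_{\rm SM}$.

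Charged Higgs loops were once thought able to raise $Br(\bsgl)$ above $10\%$
\cite{HW}, and so to lower the semileptonic branching ratio \cite{GH}. Geng,
Turcotte and Hou \cite{GTH} excluded this in Models I and II by comparing the
gluonic and radiative rates across the parameter plane. For a heavy top they
found a maximum of order $1\%$, or $R_g\sim2$, and in Model I the rate could
vanish. Xiao, Li and Chao \cite{XLC} later found $R_g$ up to about 3 in
Model II, and up to about 8 for more general couplings. For Model II these
numbers are easily reduced with the current limit $M_H>670$ GeV
\cite{Misiak}. In general, however, $\bsg$ gives no limit on $M_H$, because
there are two independent complex couplings whose effects can cancel. The
question is whether such a cancellation can leave a large gluonic amplitude
behind. We show that it cannot, unless it also leaves a large $Z$ penguin. To
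our knowledge the inequality that expresses this, and the limits that follow
from it for general couplings, are new.

We consider a two Higgs doublet model (2HDM) with the interaction
\begin{equation}
{\cal L}=\frac{g}{\sqrt2M_W}\,H^+\sum_{q=s,b}V_{tq}\,
\bar t\,(m_tY_qP_L+m_bX_qP_R)\,q+{\rm h.c.},
\end{equation}
where $X_q$ and $Y_q$ are arbitrary complex numbers. The aligned model
\cite{PT}, which has no tree-level flavor-changing neutral currents,
corresponds to $Y_s=Y_b=Y$, $X_b=X$ and $X_s=Xm_s/m_b$. With
$\xi=1/\tan\beta$, it contains Model I ($Y=-X=\xi$) and Model II
($Y=1/X=\xi$). As in ref.~\cite{GTH}, we keep only the loop of a top quark
and a charged Higgs boson. In the aligned model the charm and up loops are
suppressed by the quark masses. For flavor-changing couplings, the neglect of
these loops and of neutral Higgs loops is an assumption.

With $h=m_t^2/M_H^2$, the one-loop contributions to the photonic and gluonic
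dipole coefficients are \cite{HW,GW,CMW}
\begin{equation}
\Delta C_7=-\kappa_1B(h)-\tfrac16\kappa_2A(h),\qquad
\Delta C_8=-\kappa_1E(h)-\tfrac16\kappa_2D(h),
\label{C78}
\end{equation}
where $\kappa_1=X_bY_s^*$, $\kappa_2=Y_bY_s^*$ and
\begin{align}
A(h)&=\frac{h\,[6h(2-3h)\ln h+(1-h)(7-5h-8h^2)]}{12(1-h)^4},\nonumber\\
B(h)&=\frac{h\,[(6h-4)\ln h+(1-h)(5h-3)]}{12(1-h)^3},\nonumber\\
D(h)&=\frac{h\,[6h\ln h+(1-h)(2+5h-h^2)]}{4(1-h)^4},\nonumber\\
E(h)&=-\frac{h\,[2\ln h+(1-h)(3-h)]}{4(1-h)^3}.
\label{loops}
\end{align}
The $Z$ penguin shifts the axial coefficient of $b\to s\ell^+\ell^-$ by
\cite{CMW}
\begin{equation}
\Delta C_{10}=-\frac{m_t^2\,\zeta}{8M_W^2\sin^2\theta_W}\simeq-2.2\,\zeta,
\qquad \zeta=\kappa_2f(h),\qquad
f(h)=\frac{h\,(h-1-\ln h)}{(1-h)^2},
\label{Z}
\end{equation}
for a running mass $m_t=163$ GeV. The quantities of opposite chirality,
$\Delta C_{7,8}'$ and $\zeta'$, are given by the same functions with
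$\kappa_1'=Y_bX_s^*$ and $\kappa_2'=X_bX_s^*\,m_b^2/m_t^2$. They are
negligible in the aligned model.

For coefficients defined at $\mu_0=160$ GeV, ref.~\cite{Misiak} gives
$10^4Br(\bsg)=3.54-8.51\,\Delta C_7-2.16\,\Delta C_8$ to linear order. We
write this as
\begin{equation}
R_\gamma=|\M_\gamma|^2,\qquad \M_\gamma=1-1.20\,T,\qquad
T=\Delta C_7+\lambda\,\Delta C_8,\qquad \lambda=0.254 .
\label{Mgamma}
\end{equation}
The form of a perfect square is exact at leading logarithmic order. For real
$\M_\gamma>0$ in the range (\ref{data}), the quadratic term is below $0.006$.

The NLL width of $\bsgl$ is proportional to $|\bar D|^2$, apart from a finite
bremsstrahlung term of a few percent that we drop in the ratio $R_g$. At
$\mu=m_b$ \cite{GL},
\begin{equation}
\bar D=C_8^{0,\rm eff}+\frac{\alpha_s}{4\pi}\left[C_8^{1,\rm eff}
+C_1^0r_1+C_2^0r_2+\left(r_8-\tfrac{16}{3}\right)C_8^{0,\rm eff}\right].
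\end{equation}
For $m_b=4.8$ GeV, ref.~\cite{GL} lists $\alpha_s=0.218$, $C_1^0=-0.497$,
$C_2^0=1.025$, $C_8^{0,\rm eff}=-0.149$ and $C_8^{1,\rm eff}=-1.098$. Its
expressions for the $r_i$ give ${\rm Re}\,r_1=-0.59$, ${\rm Re}\,r_2=-2.61$
and $r_8=6.87$ at $m_c/m_b=0.29$. Hence $\bar D_{\rm SM}=-0.213$, where we
neglect an imaginary part of $-0.005$. With the NLL evolution of $C_8$
\cite{CMM} and $\eta=\alpha_s(\mu_0)/\alpha_s(m_b)=0.503$, the charged Higgs
boson adds
\begin{equation}
\Delta\bar D=\eta^{14/23}\left\{1+\frac{\alpha_s}{4\pi}
\left[r_8-\tfrac{16}{3}-6.74\,(1-\eta)\right]\right\}\Delta C_8
=0.637\,\Delta C_8 ,
\end{equation}
so that
\begin{equation}
R_g=|\M_g|^2,\qquad \M_g=1-3.0\,\Delta C_8 .
\label{Mg}
\end{equation}

To relate $\Delta C_8$ to $T$, we note that the five functions in
eqs.~(\ref{loops}) and (\ref{Z}) are moments of one positive weight. Let
$P(x)=1-x+hx$ and $I_n=\int_0^1x^n\,dx/P$. From $I_0=-\ln h/(1-h)$ and the
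recursion $(1-h)I_{n+1}=I_n-1/(n+1)$, one recovers the Feynman parameter
forms
\begin{gather}
f=hI_1,\qquad E=\tfrac h2I_2,\qquad
B=\tfrac h2\left(I_1-\tfrac13I_2\right),\nonumber\\
\tfrac16D=\tfrac h4(I_2-I_3),\qquad
\tfrac16A=\tfrac h4\left(I_1-\tfrac43I_2+\tfrac13I_3\right).
\end{gather}
Thus $p(x)=hx/(fP)$ is a probability density on $[0,1]$. Denoting its
averages by $\av{\cdots}$, we can write eq.~(\ref{C78}) as
\begin{equation}
\Delta C_8=-\frac f2\av{xw},\qquad
\Delta C_7+\frac13\Delta C_8=-\frac f2\av{w},\qquad
w(x)=\kappa_1+\frac{\kappa_2}{2}(1-x).
\label{moments}
\end{equation}
Let $\xb$ and $\sigma^2$ be the mean and variance of $x$. Since $p$ increases
with $x$, we have $\frac12<\xb<1$. Since $w$ is linear,
$\av{xw}=\xb\av w-\kappa_2\sigma^2/2$, and therefore
\begin{equation}
\Delta C_8=\xb\left(\Delta C_7+\tfrac13\Delta C_8\right)
+\tfrac14\sigma^2\zeta .
\end{equation}
The coupling $\kappa_1$ has dropped out. Substituting
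$\Delta C_7=T-\lambda\Delta C_8$ and solving for $\Delta C_8$ gives
\begin{equation}
\Delta C_8=\theta\,\frac{3T}{2+3\lambda}+(1-\theta)\,\tau\,\frac{\zeta}{12},
\qquad
\theta=\frac{(2+3\lambda)\,\xb}{3-\xb+3\lambda\xb},\qquad
\tau=\frac{3\sigma^2}{1-\xb}.
\label{sumrule}
\end{equation}
Here $0<\theta<1$ for any $\lambda\ge0$, because
$1-\theta=3(1-\xb)/(3-\xb+3\lambda\xb)$.

We next show that $0<\tau<1$ for every $h>0$. Positivity is evident. At $h=1$
one has $p=2x$ and $\tau=\frac12$, so let $h\ne1$. Put $q=1/(2f)$. Since
$hx/P<1$ for $x<1$, we have $f<1$ and $q>\frac12$. Direct integration gives
$\av P=hq$ and $\av{P^2}=hq(1+2h)/3$. As $P$ is linear in $x$, this means
\begin{equation}
(1-h)(1-\xb)=h(q-1),\qquad
(1-h)^2\sigma^2=\tfrac13hq(1+2h)-h^2q^2 .
\label{xbar}
\end{equation}
The two relations combine into
\begin{equation}
(1-h)^2(1-\xb)(1-\tau)=h\,[\,hQ(q)-1\,],\qquad Q(q)=3q^2-3q+1 .
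\label{tau}
\end{equation}
We must therefore prove $Q(q)>1/h$. For $q>\frac12$ the function $Q$ is
increasing and exceeds $\frac14$, which settles the case $h\ge4$. For $h<4$,
define $z>\frac12$ by $Q(z)=1/h$, so that $z\neq1$. The claim becomes $q>z$,
or $f<1/(2z)$. In terms of $Q=Q(z)$ one has $f=(1-Q+Q\ln Q)/(Q-1)^2$ and
$Q-1=3z(z-1)$. The claim is then equivalent to $\Phi(z)>0$, where
\begin{equation}
\Phi(z)=\frac{9z(z-1)^2}{2Q}+1-\frac1Q-\ln Q,\qquad
\frac{d\Phi}{dz}=\frac{9(z-1)^3(3z-1)}{2Q^2}.
\end{equation}
Now $\Phi(1)=0$, and $\Phi$ decreases on $\frac12<z<1$ and increases on
$z>1$. Hence $\Phi(z)>0$, which completes the proof.

By eq.~(\ref{sumrule}), $\Delta C_8$ thus lies in the triangle of the complex
plane with vertices $0$, $3T/(2+3\lambda)$ and $\zeta/12$. In particular,
\begin{equation}
|\Delta C_8|\le\max\left\{
\frac{3\,|\Delta C_7+\lambda\Delta C_8|}{2+3\lambda},\
\frac{|\zeta|}{12}\right\}
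\quad\mbox{for all $M_H$, $X_q$ and $Y_q$.}
\label{main}
\end{equation}
Neither constant can be lowered. As $h\to0$ one has $hq\simeq1/(2|\ln h|)$,
and eqs.~(\ref{xbar}) and (\ref{tau}) give $\theta\to1$ and $\tau\to1$. The
choice $\zeta=0$ then shows that the first constant is optimal. If
$\frac1{12}$ is replaced by a smaller number $c>0$, the inequality fails for
any $h$ with $\tau>12c$ and couplings such that $3T/(2+3\lambda)=c\,\zeta>0$.
For $\lambda=0$ the first constant is $\frac32$, the inverse of the quark
charge, which is the known ratio of the logarithmic terms in a light quark
loop \cite{CMW}. Table~\ref{tab} lists $\theta$ and $\tau$ for several masses.

\begin{table}[t]
\centering
\begin{tabular}{c|ccccccc}
\hline
$h$          & 0.003  & 0.01   & 0.03   & 0.1    & 0.3    & 1      & 4\\
$M_H$ (GeV)  & 2980   & 1630   & 940    & 515    & 298    & 163    & 82\\
\hline
$f$          & 0.0145 & 0.0369 & 0.0809 & 0.1732 & 0.3086 & 0.5000 & 0.7172\\
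$\xb$        & 0.899  & 0.873  & 0.840  & 0.790  & 0.734  & 0.667  & 0.596\\
$\theta$     & 0.89   & 0.86   & 0.83   & 0.78   & 0.72   & 0.65   & 0.58\\
$\tau$       & 0.72   & 0.67   & 0.62   & 0.57   & 0.53   & 0.50   & 0.49\\
\hline
\end{tabular}
\caption{Values of the closed forms (\ref{Z}) and
(\ref{sumrule})--(\ref{tau}), for $\lambda=0.254$.}
\label{tab}
\end{table}

In terms of the amplitudes (\ref{Mgamma}) and (\ref{Mg}),
eq.~(\ref{sumrule}) reads
\begin{equation}
\M_g=\theta\,[\,1+k(\M_\gamma-1)\,]
+(1-\theta)\left[1-\frac{\tau\zeta}{4}\right],\qquad
k=\frac{3.0}{1.20}\cdot\frac{3}{2+3\lambda}=2.7 .
\label{amp}
\end{equation}
Note that $\xb>\frac12$ implies $\theta>0.47$, so $k\theta>1$. Besides
eq.~(\ref{data}) we shall use two weak inputs,
\begin{equation}
|\zeta|\le0.6,\qquad {\rm Re}\,\M_\gamma>0 .
\label{inputs}
\end{equation}
The first allows $|\Delta C_{10}|$ up to $1.3$, against
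$C_{10}^{\rm SM}\simeq-4.2$. The values $\zeta=\pm0.6$ would multiply the
axial contribution to $Br(B_s\to\mu^+\mu^-)$ by $1.7$ or $0.5$, whereas the
measured rate agrees with the SM at the $10\%$ level \cite{PDG}. The second
condition is required by $b\to s\ell^+\ell^-$ data, unless the semileptonic
coefficients are far from their SM values \cite{sign}.

For real couplings with negligible $X_s$, eqs.~(\ref{data}) and
(\ref{inputs}) give $0.925<\M_\gamma<1.057$. The first bracket in
eq.~(\ref{amp}) then lies between $0.797$ and $1.154$, and the second between
$0.85$ and $1.15$. Since $\M_g$ is a weighted mean of the two,
\begin{equation}
0.63<R_g<1.33
\label{real}
\end{equation}
for any $M_H$, whether or not $Y_s=Y_b$. With the central value in
eq.~(\ref{SM}), this is $0.32\%<Br(\bsgl)<0.67\%$.

Models I and II need less input, because $w$ has a fixed sign. It equals
$-\xi^2(1+x)/2$ in Model I and $1+\xi^2(1-x)/2$ in Model II. By
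eq.~(\ref{moments}), $T=-\frac f2\av{(1-x/3+\lambda x)w}$. On $[0,1]$ the
ratio $x/(1-x/3+\lambda x)$ lies between $0$ and $3/(2+3\lambda)$, so the
same is true of $\Delta C_8/T$. Hence $\M_g$ lies between $1$ and
$1+k(\M_\gamma-1)$. In Model II, $T<0$ gives $\M_\gamma>1$, and
eq.~(\ref{data}) alone suffices. In Model I, $0\le T\le\zeta/2$, so the limit
on $\zeta$ already implies $0<\M_\gamma\le1$. We obtain
\begin{equation}
0.63<R_g\le1\quad\mbox{(Model I)},\qquad\quad
1\le R_g<1.33\quad\mbox{(Model II)}.
\label{I-II}
\end{equation}
The zero of the gluonic amplitude that ref.~\cite{GTH} found in Model I is
thereby excluded.

In the aligned model with complex couplings, $\kappa_2$ and $\zeta$ are real
and ${\rm Im}\,\Delta C_8=-E(h)\,{\rm Im}(XY^*)$. The same diagram with $s$
replaced by $b$ gives the chromoelectric dipole moment of the $b$ quark,
which is therefore proportional to ${\rm Im}\,\Delta C_8$ whatever the value
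of $M_H$. From the neutron electric dipole moment, Jung and Pich \cite{JP}
find $|{\rm Im}(XY^*)|\lesssim1$ at $M_H\simeq500$ GeV, where $E=0.07$.
Barring cancellations in the neutron moment, we thus have
$|{\rm Im}\,\M_g|\lesssim0.21$. The imaginary part of eq.~(\ref{amp}) and
$k\theta>1$ give the same bound on $|{\rm Im}\,\M_\gamma|$, so that
$0.90<{\rm Re}\,\M_\gamma<1.057$. The real part then gives
$0<{\rm Re}\,\M_g<1.154$, and
\begin{equation}
R_g\lesssim1.154^2+0.21^2\simeq1.4\qquad\mbox{(aligned model)}.
\label{aligned}
\end{equation}

For arbitrary $X_q$ and $Y_q$ both chiralities contribute, and they do not
interfere. We collect them into the vectors
$\vec\M_\gamma=(\M_\gamma,-1.20\,T')$, $\vec\M_g=(\M_g,-3.0\,\Delta C_8')$
and $\vec\zeta=(\zeta,\zeta')$, so that $R_\gamma=|\vec\M_\gamma|^2$ and
$R_g=|\vec\M_g|^2$. Since $\theta$ and $\tau$ depend only on $h$,
eq.~(\ref{amp}) holds for these vectors, with the SM amplitude $1$ replaced
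by $\vec e=(1,0)$. Let $\rho=|\vec\M_\gamma-\vec e\,|$ be the size of the new
$\bsg$ amplitude relative to the SM one. The squared norm of the first
bracket in eq.~(\ref{amp}) is $1+k(R_\gamma-1)+k(k-1)\rho^2$. Convexity of
the norm then gives
\begin{equation}
R_g\le\max\left\{1+k(R_\gamma-1)+k(k-1)\rho^2,\
\bigl(1+|\vec\zeta\,|/4\bigr)^2\right\}.
\end{equation}
We may also write
$\vec\M_g=k\theta\vec\M_\gamma-(k\theta-1)\vec e-(1-\theta)\tau\vec\zeta/4$.
Since $k\theta>1$, the triangle inequality gives
\begin{equation}
\sqrt{R_g}\ge1-\theta k\bigl(1-\sqrt{R_\gamma}\bigr)
-(1-\theta)\,|\vec\zeta\,|/4 .
\end{equation}
If $|\vec\zeta\,|\le0.6$, a condition that is tested by
$B\to K^*\mu^+\mu^-$ \cite{LHCb}, these two bounds and eq.~(\ref{data}) yield
\begin{equation}
0.63<R_g<1.33+4.6\,\rho^2 .
\label{general}
\end{equation}
The lower limit needs no information on the sign, phase or chirality of the
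$\bsg$ amplitude. The upper limit shows that an enhancement as large as that
of ref.~\cite{XLC} requires $\rho>1$. For example, the sign reversal
$\M_\gamma=-1$ gives $R_g\simeq6$ at $h=1$ and $\zeta=0$. The intervals for a
complex $C_7$ found in ref.~\cite{PS} correspond to $\rho\lesssim0.2$, and
even $\rho=0.3$ would give $R_g<1.75$, or $Br(\bsgl)<0.9\%$. This last number
is only indicative. That analysis kept $C_8$ at its SM value, and its limit
on ${\rm Im}\,C_7$ depends on a poorly known strong phase.

Eqs.~(\ref{sumrule}) and (\ref{main}) are exact statements about the one-loop
coefficients. The numerical limits also carry perturbative errors, which we
can only estimate. We have omitted the $O(\alpha_s)$ corrections to the
charged Higgs matching conditions, which grow with $\ln(M_H/\mu_0)$. Moreover,
truncating $|\bar D|^2$ at $O(\alpha_s)$, as is done in ref.~\cite{GL}, would
change the coefficient $3.0$ in eq.~(\ref{Mg}) to $3.3$. Such errors affect
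only the deviation of $R_g$ from one. If the coefficient were larger by
$20\%$, eq.~(\ref{real}) would become $0.57<R_g<1.40$. If in addition the SM
rate is raised by its quoted error, eq.~(\ref{aligned}) still corresponds to
$Br(\bsgl)<0.9\%$.

One way around these limits is to add a third doublet. With several charged
bosons $H_i^\pm$, the quantities $T$, $\Delta C_8$ and $\zeta$ become sums
over $i$. If a single doublet couples to all quarks, every $w_i$ has the
Model I form, and the first limit in eq.~(\ref{I-II}) holds for any number of
doublets. Otherwise two bosons can cancel in $\bsg$ \cite{3HDM}. For
$T_1=-T_2$ and negligible $\zeta_i$, eq.~(\ref{sumrule}) leaves
$\Delta C_8=3(\theta_1-\theta_2)T_1/(2+3\lambda)$. This is nonzero for
unequal masses, so eq.~(\ref{main}) fails.

The remainder can still be bounded, because $\xb$ varies slowly with the
mass. Take any number of bosons with aligned couplings $X_i,Y_i$ and masses
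above $m_t$, and define $X_{\rm tot}^2=\sum_i|X_i|^2$. For any number $x_0$,
eq.~(\ref{moments}) gives
\begin{equation}
\left[1-x_0\left(\tfrac13-\lambda\right)\right]\Delta C_8
=x_0T-\frac12\sum_iX_iY_i^*f_i\,(\xb_i-x_0)
-\frac14\sum_i\zeta_i\left[(1-\xb_i)(\xb_i-x_0)-\sigma_i^2\right],
\label{multi}
\end{equation}
where $\zeta_i=|Y_i|^2f_i$. We choose $x_0=0.73$. The function $f$ increases
with $h$, since $hx/P$ does. The mean $\xb$ decreases with $h$, since for
$h_2>h_1$ the ratio of densities $p_{h_2}/p_{h_1}$ decreases with $x$. On each
interval between the entries of Table~\ref{tab}, and on $0<h\le0.003$, we may
therefore bound $\sqrt f$ and $|\xb-x_0|$ by their largest endpoint values.
This gives $\sqrt f\,|\xb-x_0|<0.046$ for all $h\le1$. By the Cauchy--Schwarz
inequality, the first sum in eq.~(\ref{multi}) is then at most
$0.046\,X_{\rm tot}\sqrt\zeta$ in modulus. The bracket in the second sum is
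below $0.14$ in modulus, because $\xb_i\ge\frac23$ and $\tau_i<1$. Hence
\begin{equation}
|\Delta C_8|\le0.78\,|T|+0.025\,X_{\rm tot}\sqrt\zeta+0.04\,\zeta .
\end{equation}
For real couplings, eqs.~(\ref{data}) and (\ref{inputs}) now give
$\sqrt{R_g}<1.23+0.06\,X_{\rm tot}$, independently of the number of doublets.
A branching ratio of $10\%$ would need $X_{\rm tot}>50$, that is, bottom
Yukawa couplings about as large as that of the top.

To conclude, ref.~\cite{GTH} showed that $Br(\bsgl)$ cannot reach the $10\%$
level proposed in ref.~\cite{GH}, for two particular 2HDMs. We have found
that in any 2HDM the top--charged Higgs loop in $\bsgl$ is bounded by the
photon and $Z$ penguins through eq.~(\ref{main}). With the inputs stated
above, $Br(\bsgl)$ lies within about $40\%$ of its SM value in Models I and
II and throughout the aligned model. The charged Higgs boson then changes the
total $b$ width, and with it the semileptonic branching ratio, by at most
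about two parts in a thousand through this channel. A rate of several
percent, together with a SM-like $\bsg$ amplitude, would call for further
charged scalars with large bottom couplings, for large light quark or neutral
Higgs loops, or for new colored particles \cite{colored}.

\begin{thebibliography}{99}

\bibitem{PDG}
F. Takahashi {\it et al.} (Particle Data Group),
Int. J. Mod. Phys. {\bf A41} (2026) 2630011.

\bibitem{Misiak}
M. Misiak {\it et al.}, arXiv:2608.29863;
see also M. Czaja {\it et al.}, arXiv:2608.29864.

\bibitem{GL}
C. Greub and P. Liniger, Phys. Lett. {\bf B494} (2000) 237 [hep-ph/0008071];
Phys. Rev. {\bf D63} (2001) 054025 [hep-ph/0009144].
We use eqs.~(5), (9) and (24)--(26) of the first paper and Table I of the
second.

\bibitem{HW}
W.S. Hou and R.S. Willey, Phys. Lett. {\bf B202} (1988) 591;
Nucl. Phys. {\bf B326} (1989) 54.

\bibitem{GH}
B. Grzadkowski and W.S. Hou, Phys. Lett. {\bf B272} (1991) 383.

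\bibitem{GTH}
C.Q. Geng, P. Turcotte and W.S. Hou, hep-ph/9408243.

\bibitem{XLC}
Z.J. Xiao, C.S. Li and K.T. Chao, Phys. Rev. {\bf D62} (2000) 094008
[hep-ph/0003073].

\bibitem{PT}
A. Pich and P. Tuz\'on, Phys. Rev. {\bf D80} (2009) 091702.

\bibitem{GW}
B. Grinstein and M.B. Wise, Phys. Lett. {\bf B201} (1988) 274.

\bibitem{CMW}
A. Crivellin, D. M\"uller and C. Wiegand, arXiv:1903.10440,
eqs.~(3.10), (3.12), (3.14) and (3.30).

\bibitem{CMM}
K. Chetyrkin, M. Misiak and M. M\"unz, Phys. Lett. {\bf B400} (1997) 206.

\bibitem{sign}
P. Gambino, U. Haisch and M. Misiak, Phys. Rev. Lett. {\bf 94} (2005) 061803;
W. Altmannshofer, P. Paradisi and D.M. Straub, arXiv:1111.1257.

\bibitem{JP}
M. Jung and A. Pich, arXiv:1308.6283.

\bibitem{LHCb}
LHCb Collaboration, R. Aaij {\it et al.}, arXiv:2605.07582.

\bibitem{PS}
A. Paul and D.M. Straub, arXiv:1608.02556, eqs.~(36) and (37).

\bibitem{3HDM}
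J.L. Hewett, hep-ph/9406302;
A.G. Akeroyd {\it et al.}, arXiv:1605.05881.

\bibitem{colored}
A.L. Kagan, Phys. Rev. {\bf D51} (1995) 6196;
M. Lang, U. Nierste and P. Reeck, arXiv:2612.39612.

\end{thebibliography}
\end{document}
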